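\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathrsfs}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{coro}{\textbf{Corollary}}[section]
\newtheorem{prop}{\textbf{Proposition}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{rem}{\textbf{Remark}}[section]

\def\nn{\mathbb{N}}
\def\rr{\mathbb{R}}
\def\ee{\mathbb{E}}
\def\x{\underline{x}}
\def\y{\underline{y}}
\def\dd{\textup{d}}
\def\G{{\mathscr G}}
\def\hH{\widehat{H}}
\def\Var{{\rm Var}}
\def\Ent{{\rm Ent}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Optimal bounds for entropy estimators]{Optimal concentration bounds and the
minimax rate for entropy estimation of one-dimensional Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ symbols drawn from a Gibbs measure on $A^{\nn}$ whose potential has
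variations $O(\theta^m)$, and write $\theta=|A|^{-s}$. We prove that the empirical
$k$-block entropy per symbol deviates from its mean by $t$ with probability at most
$2e^{-cnt^2}$, for all $1\le k\le n$. The conditional empirical entropy obeys the same
bound around the true entropy, up to a bias $O(\theta^{2k}+|A|^k/n)$, which is sharp.
Finally, for every $\theta\in(0,1)$, the minimax root mean square error over all
estimators of the entropy is of exact order $n^{-1/2}+n^{-4s/(1+4s)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest way to estimate the entropy $h$ of a stationary process with values in a
finite set $A$, from a sample of length $n$, is to compute the entropy $\hH_k$ of the
empirical distribution of $k$-blocks and to use either $\hH_k/k$ or
$\hat h_k=\hH_k-\hH_{k-1}$; see \cite{shields}. We ask how accurate these `plug-in'
estimators are, and how accurate any estimator can be, when the process is a Gibbs
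measure whose potential has variations $O(\theta^m)$. We write $\theta=|A|^{-s}$.

A central limit theorem and large deviations for empirical entropies were obtained in
\cite{GGG} and \cite{CG}. Bounds for finite $n$ go back to \cite{AK} for independent
symbols. Our starting point is the work of Chazottes and Maldonado \cite{CM}. Their
Theorem 4.1 bounds the probability that $\hH_k/k$ deviates from its mean by $t$ by
\[
2\exp\big(-c\,n^{1-\alpha}t^2/(\log n)^2\big)
\qquad\text{when}\quad k\le\frac{\alpha\log n}{2\log|A|},\quad 0<\alpha<1 .
\]
Their Theorem 4.2 assumes $s>1$ and bounds, for a suitable $k$, the probability that
$|\hat h_k-h|\ge t+Cn^{-s/(1+s)}$ by $2\exp(-c\,n^{(s-1)/(s+1)}t^2/(\log n)^4)$.

Later work has treated wider classes of processes. Under a summability condition,
Talata \cite{Tal} bounds the probability of deviations of size $n^{-1/2+\epsilon}$ by
$\exp(-c\epsilon^3n^{\epsilon/2}/\log n)$ for $k\le\epsilon\log n/(4\log|A|)$.
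Concentration for chains with unbounded memory is studied by Chazottes, Gallo and
Takahashi \cite{CGT} and, for discontinuous kernels, by Santana and Ferreira \cite{SF}.
Minimax estimation of the entropy of a stationary process is described as largely open
in \cite{JVHW}; Markov chains with many states are treated in \cite{HJLWWY}.

We keep the class of measures of \cite{CM} and determine the optimal orders. There are
three main results, which to our knowledge are new. Theorem \ref{main1} gives the bound
$2e^{-cnt^2}$ for $\hH_k/k$, with no logarithm and no restriction on $k$. Theorem
\ref{main2} gives the same bound for $\hat h_k$ around $h$, for every $s>0$, up to a bias
which is $O(n^{-2s/(1+2s)})$ for the best $k$. No block length gives a smaller bias, but
another estimator does: Theorem \ref{main3} shows that the minimax error is of order
$n^{-1/2}+n^{-4s/(1+4s)}$. Thus the entropy can be estimated uniformly at rate
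$n^{-1/2}$ if and only if $\theta\le|A|^{-1/4}$, whereas $\hat h_k$ requires
$\theta\le|A|^{-1/2}$. The same rate is known for integral functionals of a smooth
density under independent sampling \cite{BR,BM,KP}. We do not consider the hitting-time
estimator, which is also studied in \cite{CM}.

Section \ref{setting} collects what we need about Gibbs measures. In Section \ref{expo}
we prove an exponential inequality for functions whose differences are controlled only
in one direction and on average. Section \ref{bounds} contains the three theorems. Two
lemmas are proved in the appendices.

\section{Setting}\label{setting}

\subsection{Notations and definitions}

Let $b=|A|\ge2$, let $\Omega=A^{\nn}$, and let $\sigma$ be the shift. We write
$x_i^j=x_i\cdots x_j$, $|w|$ for the length of a word $w$, and $[w]$ for the set of
sequences beginning with $w$. For words of equal length, $x\sim y$ means that they differ
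in exactly one position. Fix $\theta=b^{-s}\in(0,1)$ and $L>0$, and let
$d_\theta(\x,\y)=\theta^m$, where $m$ is the length of the longest common prefix of $\x$
and $\y$. The letters $c,C$ denote positive constants which may change from line to line
and, unless otherwise stated, depend only on $b$, $\theta$ and $L$.

\subsection{Entropy}

For a shift-invariant probability measure $\mu$, let
\[
H_k(\mu)=-\sum_{w\in A^k}\mu[w]\log\mu[w],\qquad h_k(\mu)=H_k(\mu)-H_{k-1}(\mu),
\]
with $H_0=0$. The sequence $h_k(\mu)$ decreases to the entropy $h(\mu)\in[0,\log b]$.
For probability vectors $p,q$, the relative entropy $D(p\|q)=\sum p_i\log(p_i/q_i)$
satisfies
\begin{equation}\label{pinsker}
\frac12\Big(\sum_i|p_i-q_i|\Big)^2\le D(p\|q)\le\sum_i\frac{(p_i-q_i)^2}{q_i}.
\end{equation}

\subsection{Gibbs measures}

Let $\G=\G(\theta,L)$ be the set of shift-invariant Gibbs measures of potentials
$\phi:\Omega\to\rr$ that are $L$-Lipschitz for $d_\theta$. We use the following standard
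facts from \cite[Chapter 1]{Bow}. For $\mu\in\G$, the conditional probability of $x_0=a$
given $\sigma\x=\y$ has a version $g(a|\y)=g_\mu(a|\y)$ whose logarithm, the normalized
potential, is a $C$-Lipschitz function of $a\y$. For a finite word $v$, possibly empty,
put $g(a|v)=\mu[av]/\mu[v]$, which is an average of $g(a|\cdot)$ over $[v]$. Hence there
is $\kappa=\kappa(b,\theta,L)>0$ such that
\begin{equation}\label{G1}
\kappa\le g(a|v)\le1-\kappa,\qquad |\log g(a|v)-\log g(a|v')|\le C\theta^m
\end{equation}
whenever the finite or infinite words $v,v'$ share a prefix of length $m\ge0$.
Multiplying these estimates gives
\begin{equation}\label{G2}
C^{-1}\le\frac{\mu[uv]}{\mu[u]\mu[v]}\le C,\qquad\text{and}\qquad
\mu[x]\le C\mu[y]\quad\text{if }x\sim y.
\end{equation}
Moreover $\mu$ is exponentially $\psi$-mixing: for all words $u,v$ and all $\ell\ge0$,
\begin{equation}\label{G3}
\left|\frac{\mu([u]\cap\sigma^{-|u|-\ell}[v])}{\mu[u]\mu[v]}-1\right|\le Ce^{-c\ell}.
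\end{equation}
(See the proof of \cite[Proposition 1.14]{Bow}. After subtracting a constant from $\phi$
we have $\|\phi\|_\infty\le L$, and the constants there are controlled by $b,\theta,L$.)
Finally, by \eqref{pinsker} and \eqref{G1},
\begin{equation}\label{hk}
0\le h_k(\mu)-h(\mu)=\int D\big(g(\cdot|\y)\,\big\|\,g(\cdot|y_0^{k-2})\big)\,\dd\mu(\y)
\le C\theta^{2k}.
\end{equation}
From now on $\mu\in\G$, and $\ee$ and $\Var$ refer to $\mu$.

\section{A one-sided exponential inequality and its consequences}\label{expo}

\subsection{The inequality}

One symbol can change $n\hH_k/k$ by an amount of order $\log n$, as the constant sample
shows. An argument using only Lipschitz constants therefore loses a factor $(\log n)^2$.
We use the following substitute, which comes from the entropy method. For independent
variables, one-sided conditions of this kind appear in \cite{BLM}.

\begin{thm}\label{expthm}
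Let $F:A^n\to\rr$ and $B>0$ satisfy $\max F-\min F\le Bn$ and
\begin{equation}\label{onesided}
\sum_{y:\,y\sim x}e^{F(x)-F(y)}\le Bn\qquad\text{for every }x\in A^n .
\end{equation}
Then $\ee\, e^{\lambda(F-\ee F)}\le e^{CBn\lambda^2}$ for all $\lambda\in\rr$.
\end{thm}

\begin{proof}
For $f>0$ let $\Ent f=\ee(f\log f)-\ee f\log\ee f$. We need a logarithmic Sobolev
inequality, which is proved in Appendix \ref{appA}.

\begin{lemma}\label{LSI}
For every $n\ge1$ and every $f:A^n\to(0,\infty)$,
\[
\Ent f\le C\sum_{x\in A^n}\mu[x]\sum_{y:\,y\sim x}\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2 .
\]
\end{lemma}

Take $f=e^{\lambda F}$ with $|\lambda|\le1/2$. By \eqref{G2}, an unordered pair $x\sim y$,
labelled so that $d=F(x)-F(y)\ge0$, contributes to the double sum
\[
(\mu[x]+\mu[y])\,e^{\lambda F(x)}(1-e^{-\lambda d/2})^2
\le C\mu[x]e^{\lambda F(x)}\lambda^2d^2e^{d/2}
\le C\lambda^2\mu[x]e^{\lambda F(x)}e^{d}.
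\]
So \eqref{onesided} gives $\Ent(e^{\lambda F})\le CBn\lambda^2\,\ee e^{\lambda F}$, for both
signs of $\lambda$. This says that the derivative of
$\lambda^{-1}\log\ee e^{\lambda F}$ is at most $CBn$. That function tends to $\ee F$ at
$0$, and integrating (Herbst's argument) proves the claim for $|\lambda|\le1/2$. For
$|\lambda|>1/2$ we have $\lambda(F-\ee F)\le|\lambda|Bn\le2Bn\lambda^2$.
\end{proof}

\subsection{Consequences}

Markov's inequality, and expansion at $\lambda=0$, give the following.

\begin{coro}\label{tail}
Under the hypotheses of Theorem \ref{expthm}, $\Var F\le CBn$ and
$\mu\{|F-\ee F|\ge nt\}\le2e^{-cnt^2/B}$ for all $t>0$.
\end{coro}

Applying this to $F/K$ with $B=eb$, we recover the bounded difference inequality used
in \cite{CM}.

\begin{coro}\label{bdd}
If $|F(x)-F(y)|\le K$ whenever $x\sim y$, then $\Var F\le CK^2n$ and
$\mu\{|F-\ee F|\ge nt\}\le2e^{-cnt^2/K^2}$ for all $t>0$.
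\end{coro}

\section{Optimal bounds on entropy estimators}\label{bounds}

\subsection{Plug-in estimator}

Let $x=x_0^{n-1}$ be the sample, read cyclically as in \cite{CM}. For a word $w$, let
$N(w)=N_x(w)$ be the number of $j\in\{0,\dots,n-1\}$ such that
$x_j\cdots x_{j+|w|-1}=w$, with indices taken modulo $n$. Then
$\sum_aN(aw)=\sum_aN(wa)=N(w)$, and the numbers $N(w)/n$ define a shift-invariant
measure. Its entropies are
\[
\hH_k=-\sum_{w\in A^k}\frac{N(w)}n\log\frac{N(w)}n,\qquad \hat h_k=\hH_k-\hH_{k-1}.
\]
In particular $\hat h_k$ is nonincreasing in $k$ and lies in $[0,\log b]$.

\begin{thm}\label{main1}
For every $\mu\in\G$, all $1\le k\le n$ and all $t>0$,
\[
\mu\left\{\left|\frac{\hH_k}k-\ee\Big(\frac{\hH_k}k\Big)\right|\ge t\right\}\le2e^{-cnt^2},
\qquad\text{and}\qquad \Var\Big(\frac{\hH_k}k\Big)\le\frac Cn .
\]
\end{thm}

\begin{rem}
These orders are optimal: for a non-uniform Bernoulli measure and fixed $k$,
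$\sqrt n(\hH_k/k-h)$ is asymptotically normal with positive variance.
\end{rem}

\begin{proof}
Let $F=n\hH_k/k\in[0,n\log b]$. By Corollary \ref{tail} it suffices to verify
\eqref{onesided} with $B=2e(b+1)$. Call $\{j,\dots,j+k-1\}$ modulo $n$ the $j$-th window,
and let $x^{(j)}\in A^k$ be the word that $x$ shows in it.

Suppose that $y$ differs from $x$ exactly at $i$, and let $J_y$ be the set of the $k$
windows containing $i$. Let $N_0(w)$ count the occurrences of $w$ in the other windows;
it is the same for $x$ and $y$. With $\Phi(u)=u\log u$ we have
$k(F(x)-F(y))=\sum_w[\Phi(N_y(w))-\Phi(N_x(w))]$, and
\[
(u-u_0)\log u\le\Phi(u)-\Phi(u_0)\le(u-u_0)(1+\log u)\qquad(0\le u_0<u).
\]
Comparing both $N_x$ and $N_y$ with $N_0$, and then using convexity, we obtain
\[
F(x)-F(y)\le1+\frac1k\sum_{j\in J_y}\log\frac{N_y(y^{(j)})}{N_x(x^{(j)})},
\qquad
e^{F(x)-F(y)}\le\frac ek\sum_{j\in J_y}\frac{N_y(y^{(j)})}{N_x(x^{(j)})}.
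\]
Since $N_x(x^{(j)})\ge1$,
\begin{equation}\label{three}
\frac{N_y(y^{(j)})}{N_x(x^{(j)})}\le\frac{N_x(y^{(j)})}{N_x(x^{(j)})}+1
+\#\big\{j'\in J_y\setminus\{j\}:y^{(j')}=y^{(j)}\big\}.
\end{equation}
We sum each of the three terms over $y\sim x$ and $j\in J_y$.

For fixed $j$, the word $y^{(j)}$ runs once through the neighbours of $x^{(j)}$. Grouping
the windows by the value $w$ of $x^{(j)}$ cancels the denominator, so the first term sums
to at most $\sum_w\sum_{w'\sim w}N_x(w')=(b-1)kn$. The second term sums to $(b-1)kn$.

For the third, there are at most $2kn$ ordered pairs $(j,j')$ of distinct intersecting
windows, and we claim that each is counted for at most two $y$. If $x^{(j)}=x^{(j')}$, it
is never counted: changing the symbol at $j+l$, where $0\le l<k$, leaves the one at
$j'+l$ unchanged. Otherwise fix $l<k$ with $x_{j+l}\ne x_{j'+l}$. Then $y$ must be
obtained by replacing one of these two symbols by the other. So the third term sums to at
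most $4kn$. Altogether $\sum_{y\sim x}e^{F(x)-F(y)}\le2e(b+1)n$.
\end{proof}

\subsection{Conditional plug-in estimator}

We turn to concentration around $h(\mu)$.

\begin{thm}\label{main2}
Let $\theta\in(0,1)$ be arbitrary. For every $\mu\in\G$, all $1\le k\le n$ and all $t>0$,
\begin{equation}\label{cond}
\mu\left\{|\hat h_k-h(\mu)|\ge t+C\Big(\theta^{2k}+\frac{b^k}n\Big)\right\}\le2e^{-cnt^2}.
\end{equation}
If $0<\epsilon<1$ and $k\le(1-\epsilon)\log n/h(\mu)$, then \eqref{cond} also holds with
$n^{-c}$ in place of $b^k/n$, the constants now depending on $\epsilon$ as well.
\end{thm}

\begin{rem}
For $n\ge2$ and $k=\lceil\log n/((1+2s)\log b)\rceil$ we get
\[
\mu\big\{|\hat h_k-h(\mu)|\ge t+Cn^{-2s/(1+2s)}\big\}\le2e^{-cnt^2}.
\]
In the second assertion $1-\epsilon$ cannot be replaced by $1+\epsilon$, because
$\hat h_k\le\hH_k/k\le(\log n)/k$.
\end{rem}

\begin{proof}
We start from the decomposition $n\hat h_k=G-R$ used in \cite{GGG,CM}, where
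\[
G=-\sum_{a\in A,\,v\in A^{k-1}}N(av)\log g(a|v),\qquad R=\sum_{v\in A^{k-1}}R_v,
\]
\[
R_v=\sum_{a\in A}N(av)\log\frac{N(av)}{N(v)g(a|v)}\ge0 .
\]
The function $G$ is a sum over the $n$ windows. By \eqref{G1}, altering a window only
after its first $l$ positions changes its term by at most $C\theta^l$. It follows that
$|G(x)-G(y)|\le C$ for $x\sim y$, and that $G$ differs by at most $C$ from
$-\sum_{j<n}\log g(x_j|x_{j+1}^{j+k-1})$, computed along the infinite sequence. Hence
$|\ee G-nh_k(\mu)|\le C$. Corollary \ref{bdd} and \eqref{hk} give
\begin{equation}\label{Gtail}
\mu\big\{|G/n-h(\mu)|\ge t+C(\theta^{2k}+1/n)\big\}\le2e^{-cnt^2}.
\end{equation}
The term $R$ is handled by the next lemma, proved in Appendix \ref{appB}. For independent
samples, bounds like the first one are in \cite{Agr}.

\begin{lemma}\label{LR}
We have $\log\ee\,e^{cR}\le C(b^k+n\theta^{2k})$. For every $V\subset A^{k-1}$,
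\[
\log\ee\exp\Big(c\sum_{v\in V}R_v\Big)\le C\big(|V|\log(n+1)+k+n\theta^{2k}\big).
\]
\end{lemma}

Thus $\mu\{R/n\ge t+C(\theta^{2k}+b^k/n)\}\le e^{-cnt}$. Only $t\le\log b$ matters, so
with \eqref{Gtail} this proves \eqref{cond} with the prefactor $3$. Since a probability is
at most $1$, any constant prefactor can be reduced to $2$ by decreasing $c$.

For the second assertion, note that $h(\mu)\ge c$ by \eqref{G1}, so $k\le C\log n$. Let
\[
V=\{v\in A^{k-1}:\mu[v]\ge n^{-1+\epsilon/3}\},\qquad
f(v)=\frac{\big(-\log\mu[v]-(1-2\epsilon/3)\log n\big)_+}{(\epsilon/3)\log n}.
\]
As $|V|\le n^{1-\epsilon/3}$, the lemma controls $\sum_{v\in V}R_v$. Outside $V$ we have
$f\ge1$, and always $R_v\le N(v)\log(1/\kappa)$. So $\sum_{v\notin V}R_v\le CY$ with
$Y=\sum_vN(v)f(v)$. We have $f\le C$, and by \eqref{G2} one symbol changes $f$ by at most
$C/\log n$, hence $Y$ by at most $C$. The function $-\log\mu[x_0^{k-2}]$ has bounded
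differences, and by \eqref{hk} its mean $H_{k-1}(\mu)$ is at most $(1-\epsilon)\log n+C$.
Corollary \ref{bdd}, for words of length $k-1$, gives $\mu\{f>0\}\le Cn^{-c}$, so
$\ee Y\le Ck+Cn^{1-c}$. A second application gives
$\mu\{Y/n\ge t+Cn^{-c}\}\le2e^{-cnt^2}$, and we conclude as before.
\end{proof}

The bias in \eqref{cond} is the true one. To see this we introduce some measures that
will also serve later. Let $\chi:A\to\{-1,0,1\}$ take each of the values $\pm1$ exactly
once. Put $c_0=\min(1/2,L/3)$ and $\delta=c_0\theta^k$. For $\zeta:A^k\to[-1,1]$, let
$\mu^\zeta$ be the stationary Markov measure with
\[
g(a|\y)=b^{-1}\big(1+\delta\chi(a)\zeta(y_0^{k-1})\big).
\]
The potential $\log g$ depends on $k+1$ symbols and has oscillation at most $3\delta$, so
$\mu^\zeta\in\G$. The measure $\mu^0$ is uniform, and by \eqref{pinsker}
\begin{equation}\label{gap}
\log b-h(\mu^\zeta)\ge2b^{-2}\delta^2\int\zeta^2\,\dd\mu^\zeta .
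\end{equation}
For $v\in A^{k-1}$ let
\begin{equation}\label{ST}
S_v=\sum_{j=0}^{n-k}\one\{x_{j+1}^{j+k-1}=v\}\chi(x_j),\qquad
T_v=\sum_{j=0}^{n-k}\one\{x_{j+1}^{j+k-1}=v\}\chi(x_j)^2 .
\end{equation}
Under $\mu^0$, reading from right to left, $S_v$ is the final value of a martingale with
quadratic variation $T_v$. In particular $\ee S_v^2=\ee T_v$.

\begin{prop}\label{sharp}
For $n\ge C$ and $1\le k\le n$,
\[
\sup_{\mu\in\G}|\ee\hat h_k-h(\mu)|\ge c\big(\theta^{2k}+\min(1,b^k/n)\big)\ge c\,n^{-2s/(1+2s)}.
\]
\end{prop}

\begin{proof}
Suppose $b^k\le n$, and first let $\mu=\mu^0$, so that $h(\mu)-\hat h_k=R/n$. We have
$\ee S_v^2\ge cnb^{-k}$. Two occurrences of $v$ at given positions at distance $d$ have
probability at most $b^{1-k-\min(d,k-1)}$, so Burkholder's inequality gives
$\ee S_v^4\le C\ee T_v^2\le C(nb^{-k})^2$. By H\"older's inequality,
$\ee|S_v|\ge c(nb^{-k})^{1/2}$. By \eqref{pinsker} and the Cauchy--Schwarz inequality,
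\[
2nR\ge\Big(\sum_v\Big|\sum_a\chi(a)N(av)\Big|\Big)^2\ge\Big(\sum_v|S_v|-k\Big)_+^2 .
\]
Hence $h(\mu^0)-\ee\hat h_k\ge cb^k/n$. As $\hat h_k$ is nonincreasing in $k$, this also
settles the case $b^k>n$.

Next, still with $b^k\le n$, let $\mu=\mu^\zeta$ with $\zeta(y_0^{k-1})=\chi(y_{k-1})$.
This process consists of $k$ independent interlaced Markov chains with uniform marginals.
Its $k$-blocks are therefore uniform, and $\hat h_k=\log b-R/n$. By \eqref{pinsker},
\[
R\le n(k\log b-\hH_k)\le\frac{b^k}n\sum_{w\in A^k}\big(N(w)-nb^{-k}\big)^2 .
\]
The number of occurrences of $w$ at positions $j\le n-k$ has variance at most $Cnb^{-k}$,
by \eqref{G3} and the bound $\mu([w]\cap\sigma^{-d}[w])\le(1-\kappa)^d\mu[w]$ for $d<k$.
There are $k-1$ other windows, so $\ee R\le Cb^k(n+k^2)/n\le Cb^k$. Now \eqref{gap} gives
$\ee\hat h_k-h(\mu)\ge c\theta^{2k}-Cb^k/n$. The two examples together prove the claim.
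\end{proof}

\subsection{A minimax estimator}

We now allow any function of the sample as an estimator.

\begin{thm}\label{main3}
Let $\theta=b^{-s}\in(0,1)$ and $L>0$, and put $r_n=n^{-\min\{1/2,\;4s/(1+4s)\}}$. For
every $n\ge1$,
\[
c\,r_n\le\inf_{\tilde h:A^n\to\rr}\ \sup_{\mu\in\G(\theta,L)}
\Big(\ee\big(\tilde h(x_0^{n-1})-h(\mu)\big)^2\Big)^{1/2}\le C\,r_n .
\]
\end{thm}

Here is the plan for the upper bound. When $s<1/4$, \eqref{hk} leads us to blocks so long
that $b^k\gg n$, and their probabilities cannot be estimated one by one. We instead expand
$h_k$ to third order around a preliminary estimate of $\mu$ and estimate each term. This
scheme comes from the estimation of functionals of a density \cite{BR,BM,KP}, and
truncated third-order terms appear in \cite{KP,RLTV}. Besides dependence, there are two
difficulties here. The likelihood ratio of two Gibbs measures on $A^k$ is not uniformly
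Lipschitz, so we split it into $k$ martingale differences and approximate each on its own
partition. Also, cylinders of equal length have very different masses, so we build these
partitions from cylinders of comparable mass. The estimator uses $\theta$ and $L$, and we
make no claim about its computational cost.

\begin{proof}[Proof of the upper bound]
Since $\G(\theta,L)$ increases with $\theta$, we may assume $s\le1/4$. We may also assume
that $n$ is large. Put
\[
M=n^{2/(1+4s)},\quad k=\Big\lceil\frac{\log M}{\log b}\Big\rceil,\quad
m_0=n^{1/(1+2s)},\quad m_1=M^{3/4},\quad \eps=m_0^{-s}.
\]
Then $r:=r_n=M^{-2s}=\sqrt M/n\ge n^{-1/2}$ and $\theta^{2k}\le r$. Since
$m_0\ge n^c\sqrt M$,
\begin{equation}\label{slack}
\eps^4\le n^{-c}r,\qquad \eps m_1^{-2s}\le n^{-c}r,\qquad \eps^2\le m_1^{-s},\qquad
m_1^2/n^3=r^3 .
\end{equation}
We write $X\lessapprox Y$ for $X\le C(\log n)^CY$.

Take four consecutive pieces of the sample, of length $\lfloor n/4\rfloor$, numbered $0$
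to $3$. By \eqref{G2} their joint law is at most $C$ times the product of their laws, so
in bounding the mean square error we may assume that they are independent. Let
$\hat p_i(w)$ be the frequency of the word $w$ among all positions where it fits inside
piece $i$. Thus $\ee\hat p_i(w)=\mu[w]$.

\medskip\noindent\emph{Step 1: a preliminary estimate.}
Let $\xi=(\log n)^2/\sqrt n$. Call $\nu\in\G$ admissible if
$|\sqrt{\hat p_0(w)}-\sqrt{\nu[w]}|\le\xi$ whenever $|w|\le k$. For each value of piece $0$
fix an admissible $\nu$, or take $\nu$ uniform if there is none.

The true measure is admissible with probability at least $1-1/n$. Indeed, fix $w$ and
split the positions into residue classes modulo $k+\lceil K\log n\rceil$. For a large
constant $K$, \eqref{G3} shows that the joint law of the words in one class is at most
twice the product law. The mean $\bar X$ of $m$ independent Bernoulli variables of
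parameter $u$ satisfies $|\sqrt{\bar X}-\sqrt u|\le\xi$ with probability at least
$1-2e^{-m\xi^2}$, by Chernoff's bound and $D(p\|q)\ge\sum(\sqrt{p_i}-\sqrt{q_i})^2$. Here
$m\ge cn/\log n$, and $\hat p_0(w)$ is a convex combination of the class means. A union
bound gives a failure probability at most $Cb^k(\log n)e^{-c(\log n)^3}\le1/n$.

Our estimator will take values in $[0,\log b]$, so this failure costs at most $Cr^2$. From
now on we condition on a value of piece $0$ for which $\mu$ is admissible. Then
\begin{equation}\label{close}
|\sqrt{\mu[w]}-\sqrt{\nu[w]}|\le2\xi\qquad(|w|\le k).
\end{equation}
Let $p$ and $q$ be the marginals of $\mu$ and $\nu$ on $A^k$. Means $\av{\cdot}$ and norms
of functions on $A^k$ are taken with respect to $q$. For $0\le j<k$ let
\[
\eta_j(w)=\frac{g_\mu(w_j|w_{j+1}^{k-1})}{g_\nu(w_j|w_{j+1}^{k-1})}-1 .
\]

\medskip\noindent\emph{Step 2: partitions.}
Fix $j$ and $m\ge1$. Let $z(w)$ be the shortest nonempty prefix $z$ of $w_j^{k-1}$ with
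$\nu[z]\le1/m$, and put $\omega_{j,m}(w)=\theta^{|z(w)|}$. If there is no such prefix, put
$z(w)=w_j^{k-1}$ and $\omega_{j,m}(w)=0$. The level sets of $z(\cdot)$ will be called
$(j,m)$-cells. Each has mass $\nu[z]\ge c/m$, by \eqref{G1} and \eqref{G2}. Since
$4s\le1$,
\[
q\{\omega_{j,m}=\theta^\ell\}\le\min(1,b^\ell/m)\le(b^\ell/m)^{4s}=\theta^{-4\ell}m^{-4s}.
\]
Together with $\nu[z]\ge\kappa^{|z|}$, this gives
\begin{equation}\label{omega}
\|\omega_{j,m}\|_4\le k^{1/4}m^{-s},\qquad \|\omega_{j,m}\|_\infty\le m^{-c}.
\end{equation}
On the cell where $z=av$, \eqref{G1} gives
\begin{equation}\label{osc}
\Big|\eta_j-\Big(\frac{g_\mu(a|v)}{g_\nu(a|v)}-1\Big)\Big|\le C\omega_{j,m}.
\end{equation}
Take $m=m_0$. Then $\nu[v]\ge\nu[av]\ge c/m_0$, so by \eqref{close} the inner bracket in
\eqref{osc} is $O(\xi\sqrt{m_0})=O(\eps(\log n)^2)$. Hence $\|\eta_j\|_\infty\le n^{-c}$
and $\|\eta_j\|_4\lessapprox\eps$.

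\medskip\noindent\emph{Step 3: expansion of the entropy.}
Let $E_j$ be conditional expectation under $q$ given $w_j^{k-1}$, with $E_k=\av{\cdot}$.
Each $\Delta_j=E_j-E_{j+1}$ is an orthogonal projection. Put
\[
\rho=p/q,\qquad\rho_j=E_j\rho=\prod_{i=j}^{k-1}(1+\eta_i),\qquad
d_j=\Delta_j\rho=\rho_{j+1}\eta_j .
\]
By Step 2 and $k\le C\log n$,
\begin{equation}\label{small}
\|f\|_\infty\le n^{-c}\quad\text{and}\quad\|f\|_4\lessapprox\eps
\qquad\text{for }f\in\{\eta_j,\ d_j,\ \rho_j-1\}.
\end{equation}
In particular $p\le2q$. With $\Lambda(w)=-\log g_\nu(w_0|w_1^{k-1})$ we have
\[
h_k(\mu)=\av{\rho\Lambda}-\av{\rho_1(1+\eta_0)\log(1+\eta_0)} .
\]
Since $\eta_0=d_0/\rho_1$, Taylor's formula gives
\[
\rho_1(1+\eta_0)\log(1+\eta_0)=d_0+\tfrac12d_0^2-\tfrac12d_0^2(\rho_1-1)-\tfrac16d_0^3
+O\big(d_0^4+(\rho_1-1)^4\big).
\]
Now $\av{d_0}=0$ and $\rho_1-1=\sum_{j\ge1}d_j$. Put $\alpha_0=1/6$ and $\alpha_j=1/2$ for
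$j\ge1$. By \eqref{hk}, \eqref{slack} and \eqref{small},
\begin{equation}\label{expansion}
h(\mu)=\av{\rho\Lambda}-\tfrac12\av{d_0^2}+\sum_{j=0}^{k-1}\alpha_j\av{d_0^2d_j}+O(r).
\end{equation}

\medskip\noindent\emph{Step 4: the estimator and its bias.}
Let $P_j$ be conditional expectation under $q$ given the $(j,m_1)$-cell. Define a
trilinear form by
\[
\mathcal T_j(f_1,f_2,f_3)=\av{f_1\bar f_2\bar f_3}+\av{\bar f_1f_2\bar f_3}
+\av{\bar f_1\bar f_2f_3}-2\av{\bar f_1\bar f_2\bar f_3},
\]
where $\bar f_1=P_0f_1$, $\bar f_2=P_0f_2$ and $\bar f_3=P_jf_3$. For $i=1,2,3$ let
$\hat\rho^{(i)}=\hat p_i/q$ on $A^k$ and $\hat d_j^{(i)}=\Delta_j\hat\rho^{(i)}$. These
are unbiased for $\rho$ and $d_j$. Our estimator $\tilde h$ is the point of $[0,\log b]$
nearest to
\begin{equation}\label{estimator}
h^*=\av{\hat\rho^{(1)}\Lambda}-\tfrac12\av{\hat d_0^{(1)}\hat d_0^{(2)}}
+\sum_{j=0}^{k-1}\alpha_j\,\mathcal T_j\big(\hat d_0^{(1)},\hat d_0^{(2)},\hat d_j^{(3)}\big).
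\end{equation}
It is a function of the sample, because $q$, $\Lambda$, $\Delta_j$ and $P_j$ are
determined by $\nu$. It suffices to show that $\ee h^*=h(\mu)+O(r)$ and
$\Var\,h^*\le Cr^2$.

By independence, $\ee h^*$ is obtained by replacing $\hat\rho^{(i)}$ by $\rho$ in
\eqref{estimator}. Let $e_j=d_j-P_jd_j$. Expanding the product shows that
$\av{d_0^2d_j}-\mathcal T_j(d_0,d_0,d_j)$ is a sum of four terms $\av{fe_ie_{i'}}$, with
$i,i'\in\{0,j\}$ and $\|f\|_4\lessapprox\eps$. Write $e_i=e_i'+e_i''$, where
\[
e_i'=(I-P_i)\eta_i,\qquad e_i''=(I-P_i)\big((\rho_{i+1}-1)\eta_i\big).
\]
By \eqref{omega} and \eqref{osc}, $\|e_i'\|_4\lessapprox m_1^{-s}$. By \eqref{small},
$\|e_i''\|_2\lessapprox\eps^2$ and $\|e_i\|_4\lessapprox\eps$. By \eqref{slack} it follows
that $\|e_i\|_2\lessapprox m_1^{-s}$. Therefore
\[
|\av{fe_ie_{i'}}|\le\|f\|_4\big(\|e_i'\|_4\|e_{i'}\|_2+\|e_i''\|_2\|e_{i'}\|_4\big)
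\lessapprox\eps m_1^{-2s}+\eps^4\le2n^{-c}r .
\]
Summing over $j$ and using \eqref{expansion}, we get $\ee h^*=h(\mu)+O(r)$.

\medskip\noindent\emph{Step 5: the variance.}
We claim that, for every $\psi:A^k\to\rr$,
\begin{equation}\label{var}
\Var\av{\hat\rho^{(i)}\psi}\le\frac{Ck}n\|\psi\|_2^2,\qquad
\Var\av{\hat d_0^{(i)}\psi}\le\frac Cn\|\psi\|_2^2 .
\end{equation}
Indeed, $\av{\hat\rho^{(i)}\psi}$ is the average of $\psi$ over at least $cn$ consecutive
$k$-blocks. Since $p\le2q$, covariances at lags less than $k$ are at most $2\|\psi\|_2^2$.
At lag $k+\ell$ they are at most $Ce^{-c\ell}\|\psi\|_2^2$, by \eqref{G3}. This proves the
first bound. For the second, $\av{\hat d_0^{(i)}\psi}=\av{\hat\rho^{(i)}\psi'}$ with
$\psi'=\Delta_0\psi$, and $\sum_ag_\nu(a|v)\psi'(av)=0$ for all $v\in A^{k-1}$. By
\eqref{G1} and \eqref{small}, $g_\mu(a|\y)/g_\nu(a|v)=1+O(n^{-c})$ for $\y\in[v]$. So the
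conditional expectation of $\psi'(x_0^{k-1})$ given $\sigma\x$ has $L^2(\mu)$-norm at most
$Cn^{-c}\|\psi\|_2$. The covariances at lags $1,\dots,k-1$ are then at most
$Cn^{-c}\|\psi\|_2^2$, and the second bound follows.

We treat the three parts of \eqref{estimator} in turn. In the linear part, write
$\Lambda=-\log g_\mu(w_0|w_1^{k-1})+\log(1+\eta_0)$. The average of the first summand has
variance at most $C/n$, by \eqref{G1} and Corollary \ref{bdd}. That of the second has
variance at most $Ckn^{-1-c}$, by \eqref{small} and \eqref{var}.

For the quadratic part, apply the second bound of \eqref{var} to an orthonormal basis to
get $\ee\|\hat d_0^{(2)}\|_2^2\le1+Cb^k/n$. Conditioning on piece $2$ and using the same
bound,
\[
\Var\av{\hat d_0^{(1)}\hat d_0^{(2)}}\le\frac Cn\Big(\ee\|\hat d_0^{(2)}\|_2^2+\|d_0\|_2^2\Big)
\le C\Big(\frac1n+\frac M{n^2}\Big)\le Cr^2 .
\]

The cubic part is a combination, with bounded coefficients, of $4k$ terms
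$\av{Y_1Y_2Y_3}$. In each, the $Y_i$ are independent, each is the image of one of the
$\hat\rho^{(\cdot)}$ under a contraction of $L^2(q)$, and $y_i=\ee Y_i$ satisfies
$|y_i|\le n^{-c}$. After renumbering, $Y_2$ and $Y_3$ have the form $P_j\hat d_j^{(\cdot)}$.
On a cell $Q$ such a function equals $\av{\hat d_j^{(\cdot)}\one_Q/q(Q)}$, and
$\|\one_Q/q(Q)\|_2^2\le Cm_1$. So \eqref{var} gives
$\ee Y_i(w)^2\lessapprox n^{-c}+m_1/n$ for $i=2,3$ and every $w$. Now write
\[
\av{Y_1Y_2Y_3}-\av{y_1y_2y_3}=\av{(Y_1-y_1)Y_2Y_3}+\av{y_1(Y_2-y_2)Y_3}+\av{y_1y_2(Y_3-y_3)},
\]
and in each term apply the first bound of \eqref{var} to the centred factor,
conditionally on the other two. With \eqref{slack} we find
\[
\Var\av{Y_1Y_2Y_3}\lessapprox\frac1n\Big(n^{-c}+\frac{m_1}n\Big)^2
\le C(n^{-1-c}+r^3)\le Cn^{-c}r^2 .
\]
The factor $n^{-c}$ absorbs the logarithms and the sum over the $4k$ terms. Hence
$\Var\,h^*\le Cr^2$.
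\end{proof}

\begin{proof}[Proof of the lower bound]
We use Le Cam's argument. Suppose that a measure in $\G$ and a mixture of measures in
$\G$ give laws on $A^n$ at total variation distance at most $1/2$, and that the entropy of
the former differs by at least $\tau$ from that of each component of the latter. Then any
estimator errs by at least $\tau/2$, with probability at least $1/4$, under one of these
measures.

First take the Bernoulli measures with weights $b^{-1}(1+u\chi(a))$ for $u=c_0/2$ and
$u=c_0/2+c/\sqrt n$. For small $c$ they lie in $\G$, and their laws on $A^n$ are at
distance at most $1/2$, by \eqref{pinsker} and additivity of relative entropy. Their
entropies differ by a quantity of order $n^{-1/2}$. This proves the lower bound when
$s\ge1/4$, and also when $n$ is bounded.

Now let $s<1/4$ and let $n$ be large. We use random signs, as in \cite{BR,BM}. Let $k$ be
the least integer with $b^{k-1}\ge Kn^{2/(1+4s)}$, where $K\ge1$ is a constant to be
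chosen; in particular $b^{k-1}\ge n$. Let $(\zeta_v)_{v\in A^{k-1}}$ be independent
uniform signs, and view $\zeta$ as a function of the first $k-1$ symbols. By \eqref{gap},
$h(\mu^0)-h(\mu^\zeta)\ge c\delta^2$. The law of the sample under $\mu^\zeta$ is at least
$(1-\delta)^k$ times the probability
\[
p_\zeta(x)=b^{-n}\prod_{j=0}^{n-k}\big(1+\delta\chi(x_j)\zeta_{x_{j+1}^{j+k-1}}\big),
\]
so these two laws are at distance at most $k\delta$, which tends to $0$.

Let $\bar p$ be the average of $p_\zeta$ over $\zeta$, and define $\beta$ by
$\tanh\beta=\delta$. Since $1\pm\delta=e^{\pm\beta}/\cosh\beta$, in the notation
\eqref{ST} we have
\[
b^n\bar p(x)=\prod_v\frac{\cosh(\beta S_v)}{(\cosh\beta)^{T_v}} .
\]
Let $\Psi(u)=u^2/2-\log\cosh u\in[0,u^4/12]$. Taking expectations under $\mu^0$, whose law
on $A^n$ is $p_0$, and using $\ee S_v^2=\ee T_v$, we get
\[
D(p_0\|\bar p)=\sum_v\ee\big[\Psi(\beta S_v)-T_v\Psi(\beta)\big]
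\le C\delta^4\sum_v\ee\left[\binom{T_v}2+\binom{T_v}4\right],
\]
because the first bracket vanishes when $T_v\le1$ and is always at most
$\beta^4T_v^4/12$. The last sum is at most the expected number of pairs and quadruples of
positions that carry the same $(k-1)$-block. Two distinct positions do so with
probability exactly $b^{1-k}$, whether or not the blocks overlap. A further position, at
distance $d$ to the right of the previous ones, prescribes $\min(d,k-1)$ new symbols, and
$\sum_{d=1}^nb^{-\min(d,k-1)}\le2$. Hence
\[
D(p_0\|\bar p)\le C\delta^4n^2b^{-k}\le Cn^2b^{-k(1+4s)}\le C/K .
\]
Fix $K$ so that this is at most $1/8$. By \eqref{pinsker}, the laws of the sample under
$\mu^0$ and under the mixture of the $\mu^\zeta$ are at distance at most
$1/4+k\delta\le1/2$. Since $\delta^2\ge c\,n^{-4s/(1+4s)}$, the theorem follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{LSI}}\label{appA}

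Inequalities of this type are known for one-dimensional spin systems \cite{Zeg}. We derive
the form we need from \eqref{G2} and \eqref{G3} by the recursion of \cite{Ces,DPP}.

For $I\subset\{0,\dots,n-1\}$ let
$\mathcal H_I=\ee\big[f\log\big(f/\ee(f|x_{I^c})\big)\big]$. Let $\mathcal D_i$ be the part
of the double sum in the lemma in which $x$ and $y$ differ at $i$. Let $\Gamma_m$ be the
least constant such that $\mathcal H_I\le\Gamma_m\sum_{i\in I}\mathcal D_i$ for all
$\mu\in\G$, all $n$ and $f$, and all intervals $I$ with $|I|\le m$. We must show that
$\sup_m\Gamma_m<\infty$.

Let $\pi$ be the conditional law of $x_I$ given $x_{I^c}$. By \eqref{G2} its weights are
at least $c^{|I|}$. Bounding the entropy of $f$ under $\pi$ by $\Var_\pi(f)/\pi(f)$, and
joining any two points of $A^I$ by a path, we see that each $\Gamma_m$ is finite.

Split $I$ into consecutive intervals $U,V,W$, with $|V|=\ell$ large. By \eqref{G3}, the
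joint law of the symbols to the left of $V$ and of those to its right has density
$1+O(e^{-c\ell})$ with respect to the product of its two marginals. This property survives
conditioning on one event on each side. So
$|\pi(x_U,x_W)/(\pi(x_U)\pi(x_W))-1|\le\epsilon_\ell:=Ce^{-c\ell}$. Normalize $\pi(f)=1$,
and put $H=\pi(f\log f)$, $f_U=\pi(f|x_U)$ and $f_W=\pi(f|x_W)$. By Jensen's inequality
and \eqref{pinsker},
\begin{align*}
\pi\big(f\log(f_Uf_W)\big)-H&\le\log\pi(f_Uf_W)\le\pi\big((f_U-1)(f_W-1)\big)\\
&\le\epsilon_\ell\,\pi(|f_U-1|)\,\pi(|f_W-1|)\le2\epsilon_\ell H .
\end{align*}
That is, $(1-2\epsilon_\ell)H\le\pi(f\log(f/f_W))+\pi(f\log(f/f_U))$. Undoing the
normalization and averaging over $x_{I^c}$ gives
\begin{equation}\label{twoblock}
(1-2\epsilon_\ell)\,\mathcal H_I\le\mathcal H_{U\cup V}+\mathcal H_{V\cup W}.
\end{equation}

Let $m<|I|\le3m/2$ and $\ell=\lfloor\sqrt{m/2}\rfloor$. The first $m$ and the last $m$
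sites of $I$ overlap in at least $m/2$ sites. So there are $\ell$ disjoint choices of $V$
for which $U\cup V$ and $V\cup W$ have length at most $m$. For each, the right side of
\eqref{twoblock} is at most
$\Gamma_m(\sum_{i\in I}\mathcal D_i+\sum_{i\in V}\mathcal D_i)$. Averaging over the
choices, we get for large $m$
\[
\Gamma_{\lfloor3m/2\rfloor}\le\frac{1+1/\ell}{1-2\epsilon_\ell}\,\Gamma_m
\le(1+Cm^{-1/2})\,\Gamma_m .
\]
Under iteration $m$ grows geometrically, so the product of these factors converges.\qed

\section{Proof of Lemma \ref{LR}}\label{appB}

For $a\in A$ and $v\in A^{k-1}$ let
\[
S_{a,v}=\sum_{j=0}^{n-k}\one\{x_{j+1}^{j+k-1}=v\}\big(\one\{x_j=a\}-g(a|\sigma^{j+1}\x)\big),
\qquad Q_{a,v}=\frac{S_{a,v}^2}{N(v)+1}.
\]
Let $W(v)$ be the number of windows $j>n-k$ whose word ends with $v$. Then $W(v)\le N(v)$
and $\sum_vW(v)<k$. By \eqref{G1},
$|N(av)-N(v)g(a|v)|\le|S_{a,v}|+C\theta^kN(v)+W(v)$. So \eqref{pinsker} gives
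\begin{equation}\label{RQ}
R_v\le C\Big(\sum_aQ_{a,v}+\theta^{2k}N(v)+W(v)\Big).
\end{equation}

Fix $a$ and $V\subset A^{k-1}$. Each $j$ contributes to only one $S_{a,v}$. Conditioning
successively on $\sigma\x,\sigma^2\x,\dots$ and using Hoeffding's lemma, we get
\[
\ee\exp\sum_{v\in V}\big(\lambda_vS_{a,v}-\lambda_v^2N(v)/8\big)\le1
\]
for all real $\lambda_v$. Following the method of mixtures \cite{PKL}, we integrate over
independent centred Gaussian $\lambda_v$ of variances $4/m_v$, where the $m_v>0$ are
deterministic:
\begin{equation}\label{mixture}
\ee\prod_{v\in V}\Big(1+\frac{N(v)}{m_v}\Big)^{-1/2}
\exp\Big(\frac{2S_{a,v}^2}{m_v+N(v)}\Big)\le1 .
\end{equation}
With $m_v=1$ this yields $\ee\exp\sum_{v\in V}Q_{a,v}\le(n+1)^{|V|/2}$. The second
assertion of the lemma follows from \eqref{RQ} and H\"older's inequality over $a$.

To remove the logarithm when $V=A^{k-1}$, we must choose $m_v$ comparable to the random
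number $N(v)+1$. For all words $u$ with $|u|\le k-1$, let
$\ell(u)=\lfloor\log_2(N(u)+1)\rfloor$, and put
\[
J(\ell)=\sum_{|u|\le k-2}\ \sum_{a'\in A}\big(\ell(u)-\ell(a'u)\big).
\]
The summands are nonnegative integers, there are at most $b^k$ of them, and they determine
$\ell$ because the empty word has count $n$. Hence $\sum_le^{-J(l)}\le2^{b^k}$, the sum
being over the possible values $l$ of $\ell$. For each $l$, \eqref{mixture} with
$m_v=2^{l(v)}$ gives $\ee[\one\{\ell=l\}\exp\sum_vQ_{a,v}]\le3^{b^k}$. Therefore
\[
\ee\exp\Big(\sum_vQ_{a,v}-J(\ell)\Big)\le6^{b^k}.
\]
By \eqref{RQ} and H\"older's inequality, there is a constant $c_1>0$ such that
\[
\log\ee\,e^{2c_1R-J(\ell)}\le C(b^k+n\theta^{2k}).
\]
It remains to prove that $J(\ell)\le c_1R+Cb^k$ for every sample.

Call $u$ bad if $N(a'u)<\kappa N(u)/2$ for some $a'$. A word that is not bad contributes
at most $C$ to $J(\ell)$. Let $u$ be bad, and sum over the $v\in A^{k-1}$ that begin with
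$u$. The probability vector $\bar g=\sum_vN(v)g(\cdot|v)/N(u)$ has entries at least
$\kappa$, so convexity of relative entropy and \eqref{pinsker} give
\[
\sum_vR_v\ge N(u)\,D\Big(\frac{N(\cdot\,u)}{N(u)}\,\Big\|\,\bar g\Big)\ge\frac{\kappa^2}2N(u).
\]
Thus, for each $j$, the counts of the bad words of length $j$ add up to at most
$2R/\kappa^2$. Such a word contributes to $J(\ell)$ at most
\[
b\log_2(N(u)+1)\le\tfrac12c_1\kappa^2\,2^{j-k}N(u)+C(k-j).
\]
Summing over $u$ and $j\le k-2$, we obtain
$J(\ell)\le c_1R+C\sum_jb^j(k-j)\le c_1R+Cb^k$.\qed

\end{document}
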